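\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal-Rate Transversal Toffoli Gates in Hybrid-code Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many physical Toffoli gates are needed to apply $k$ logical Toffoli gates transversally across three CSS code blocks. A triorthogonal code paired with its mirrored code needs more than $3k$ as soon as it detects one error. We show that three different codes do better: $8k/3+4$ gates suffice at distance two whenever $3$ divides $k$. We also prove that every choice of three CSS codes of distance at least two needs $8k/3+2$ gates, so the optimal rate is exactly $3/8$. The construction distills Toffoli states with quadratic error suppression at $8/3+o(1)$ inputs per output, compared with $3+o(1)$ for the best previous protocols. For larger distances, we obtain triorthogonal codes of length $n$, rate $1/3-\epsilon$ and distance $n^{\epsilon^2/26}$. The best previous distance at rates close to $1/3$ was $2^{O(\sqrt{\log n})}$.
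\end{abstract}

\section{Introduction}

A transversal gate cannot spread an error inside a code block, which makes it the simplest way to compute on encoded data. No error-detecting code has a universal set of such gates~\cite{EK}. A fault-tolerant architecture therefore usually obtains its non-Clifford gates from magic states~\cite{BK}, and these are distilled using codes that have one transversal non-Clifford gate. The rate of the code determines how many noisy states are spent per output.

Triorthogonal codes~\cite{BH} are the standard choice. They support the $\mathbf T$ gate up to a Clifford correction, and they support the controlled-controlled-$Z$ (CCZ) gate~\cite{PR}. The Toffoli gate cannot be transversal when all three blocks use the same stabilizer code~\cite{NS}. Building on~\cite{Bay}, Jiao, Bayanifar, Ashikhmin and Tirkkonen~\cite{Jiao} avoided this obstacle with a \emph{hybrid-code system}, in which the controls use a triorthogonal code and the target uses its mirrored code. Their distillation protocol turns $3k+8$ noisy Toffoli states into $k$ better ones. They left the case of three distinct codes for future work.

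Recent results all stop at rate $1/3$. Improving on~\cite{NH}, Li~\cite{Li} showed that the shortest triorthogonal code with $k$ logical qubits and distance at least two has length $6\lceil k/2\rceil+8$. Lin~\cite{Lin} refined the bound for larger distances. Using codes over $\F_8$, Gong, Pattison, Rall and Wills~\cite{Gong} distill $k$ CCZ states from $3k+2$ at distance two, for even $k$. Wills~\cite{Wills} reached every rate below $1/3$ with distance $2^{\Theta(\sqrt{\log n})}$. Linear distance is possible at some positive rate~\cite{WHY,GG,Ngu,SJ}, but to our knowledge these constructions do not approach rate $1/3$.

In this paper we show that distinct codes break the barrier at $1/3$, and we determine by how much. We construct a hybrid-code system of three $[[8\ell+4,3\ell,2]]$ codes for every $\ell\geq1$ (Theorem~\ref{thm:chain}). We then prove that every hybrid-code system of distance at least two has $n\geq 8k/3+2$ (Theorem~\ref{thm:bound}). The construction is thus within two qubits per block of the optimum. We also return to the system of~\cite{Jiao} and show that it can have polynomial distance at any rate below $1/3$ (Theorem~\ref{thm:poly}).

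Sec.~\ref{sec:pre} fixes notation and states the condition for transversality. Sec.~\ref{sec:two} contains the construction of rate $3/8$ and its converse, and Sec.~\ref{sec:large} treats large distances. Sec.~\ref{sec:dist} applies the codes to Toffoli-state distillation, and Sec.~\ref{sec:cmp} compares the costs with earlier protocols.

\section{Preliminaries}\label{sec:pre}

Products, inverses and square roots of vectors are taken coordinate by coordinate. For three vectors of equal length we write
\[
\tau(x,y,z)=\sum_j x_jy_jz_j .
\]

\subsection{CSS Codes}

A Calderbank-Shor-Steane (CSS) code $\Q=(C,S,\lambda)$ consists of binary linear codes $S\subset C\subseteq\F_2^n$ and a linear map $\lambda$ from $C$ onto $\F_2^k$ with kernel $S$. Throughout, $k\geq1$. The logical basis states are
\[
\ket{\psi}_L=\frac{1}{\sqrt{|S|}}\sum_{x\in C:\ \lambda(x)=\psi}\ket{x}.
\]
The $X$ stabilizers are given by $S$ and the $Z$ stabilizers by $C^\perp$. The distances $d_Z$ and $d_X$ are the minimum weights in $S^\perp\setminus C^\perp$ and $C\setminus S$, respectively.

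The \emph{mirrored code}~\cite{Bay} is $\Q^*=(S^\perp,C^\perp,\lambda^*)$, where $\lambda^*$ is defined by $t\cdot x=\lambda^*(t)\cdot\lambda(x)$ for $t\in S^\perp$ and $x\in C$. The operator $\mathbf H^{\otimes n}$ maps $\Q$ to $\Q^*$ and acts as $\mathbf H^{\otimes k}$ on the logical qubits.

\subsection{Transversality}

Let $\Q_\alpha=(C_\alpha,S_\alpha,\lambda_\alpha)$, $\alpha=1,2,3$, be CSS codes with the same $n$ and $k$. Encode the controls in $\Q_1$ and $\Q_2$, and the target in $\Q_3^*$. Since $\Q^{**}=\Q$, this covers any three CSS codes with these parameters. We call the triple a \emph{hybrid-code system} if $n$ parallel physical Toffoli gates act as $k$ parallel logical Toffoli gates. Its rate is $k/n$ and its distance is
\[
d=\min_\alpha d_Z(\Q_\alpha).
\]
This distance counts phase flips on the controls and bit flips on the target, which are the errors relevant to distillation. It is at least the smallest distance of the three quantum codes.

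The following criterion is the standard condition for a transversal CCZ gate~\cite{PR,GG}, read in the mirrored basis.

\begin{lemma}\label{lem:crit}
The codes form a hybrid-code system if and only if, for all $x\in C_1$, $y\in C_2$ and $z\in C_3$,
\begin{equation}\label{eq:crit}
\tau(x,y,z)=\tau\big(\lambda_1(x),\lambda_2(y),\lambda_3(z)\big).
\end{equation}
\end{lemma}
\begin{proof}
Conjugate the third block by $\mathbf H^{\otimes n}$. The requirement becomes that $\mathrm{CCZ}^{\otimes n}$ acts as $\mathrm{CCZ}^{\otimes k}$ on $\Q_1\otimes\Q_2\otimes\Q_3$. The physical gate multiplies $\ket{x,y,z}$ by $(-1)^{\tau(x,y,z)}$. It has the required action on a logical basis state exactly when this sign equals the logical sign on every term of that state.
\end{proof}

We will specify codes by letting the codewords and their logical values depend linearly on some free bits. If the logical values range over all of $\F_2^k$ and \eqref{eq:crit} holds, then a zero codeword must have zero logical value. The maps $\lambda_\alpha$ are then well defined.

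\subsection{Triorthogonal Codes}

A code $\Q$ is \emph{triorthogonal} if \eqref{eq:crit} holds with $\Q_1=\Q_2=\Q_3=\Q$. Evaluating \eqref{eq:crit} on a basis recovers the matrix definition of~\cite{BH}. The system of~\cite{Jiao} is of this type. Setting $z=y$ gives $x\cdot y=\lambda(x)\cdot\lambda(y)$, so $C\setminus S\subseteq S^\perp\setminus C^\perp$ and $d_X\geq d_Z$.

The $[[15,1,3]]$ code is triorthogonal~\cite{BK,BH}. So is its concatenation with itself, as one sees by applying \eqref{eq:crit} at each level. Taking $\lceil\log_3d\rceil$ levels gives, for every $d\geq2$, a triorthogonal code with one logical qubit, distance at least $d$ and length at most $15d^3$.

\section{Transversal Toffoli Gate at Rate $3/8$}\label{sec:two}

In this section we build a system from small cells joined in a chain. Each link of the chain carries three logical Toffoli gates and costs eight physical ones. We then show that no system has a better ratio.

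\subsection{Cells}

Take cells $0,1,\dots,\ell$, and let link $i$ join cells $i-1$ and $i$ for $1\leq i\leq\ell$. The two end cells have six coordinates each, and the inner cells have eight. The total length is $n=8\ell+4$.

Link $i$ carries six free bits, grouped into the pairs
\[
(y_i,z_i),\qquad (x_i',z_i'),\qquad (x_i'',y_i'').
\]
The letters $x,y,z$ indicate blocks $1,2,3$. Table~\ref{tab:cells} assigns to each of these bits a set of coordinates in each of the two cells that the link touches. In addition, cell $j$ carries free bits $a_j,b_j,c_j$, which we call offsets.

\begin{table}[t]
\centering
\caption{Coordinates assigned to the bits of a link}
\label{tab:cells}
\begin{tabular}{c|cc|c}
\hline
 & \multicolumn{2}{c|}{Inner cell} & End cell\\
Bit & left link & right link & only link\\
\hline
$y$ & $\{1,2\}$ & $\{1,3\}$ & $\{1,2\}$\\
$z$ & $\{1,3\}$ & $\{1,2\}$ & $\{2,3\}$\\
\hline
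$x'$ & $\{4,5\}$ & $\{4,6\}$ & $\{4,5\}$\\
$z'$ & $\{4,6\}$ & $\{4,5\}$ & $\{3,4\}$\\
\hline
$x''$ & $\{7,8\}$ & $\{4,5,6,8\}$ & $\{5,6\}$\\
$y''$ & $\{1,2,3,7\}$ & $\{7,8\}$ & $\{1,6\}$\\
\hline
\end{tabular}
\end{table}

The codeword of block 1 is formed on cell $j$ as follows. Start with $a_j$ in every coordinate, and add each bit $x_i'$, $x_i''$ of the adjacent links to the coordinates of its set. Block 2 is formed in the same way from $b_j,y_i,y_i''$, and block 3 from $c_j,z_i,z_i'$.

\begin{lemma}\label{lem:cell}
The contribution of cell $j$ to $\tau$ is
\[
\sum_{i\ \mathrm{adjacent\ to}\ j}\big(a_jy_iz_i+b_jx_i'z_i'+c_jx_i''y_i''\big).
\]
\end{lemma}
\begin{proof}
Expand $\tau$ and sort the terms by the number of offsets they contain. Terms with three or two offsets vanish, because the cell and all the sets have even size.

In an inner cell, $y$-sets and $z$-sets meet only in $\{1,2,3\}$, $x$-sets and $z$-sets only in $\{4,5,6\}$, and $x$-sets and $y$-sets only in $\{7,8\}$. In an end cell the corresponding regions are $\{2\}$, $\{4\}$ and $\{6\}$. The regions are disjoint, so terms with no offset vanish.

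A term with one offset survives when two sets from different blocks have odd intersection. Inspecting each region in Table~\ref{tab:cells} shows that this happens exactly for the three pairs of each link.
\end{proof}

\subsection{The Chain}

\begin{theorem}\label{thm:chain}
For every $\ell\geq1$ there is a hybrid-code system of three $[[8\ell+4,3\ell,2]]$ codes.
\end{theorem}
\begin{proof}
Sum Lemma~\ref{lem:cell} over the cells. Each link is counted twice, once from each side, so
\begin{align*}
\tau=\sum_{i=1}^{\ell}\Big[&(a_{i-1}+a_i)\,y_iz_i+x_i'\,(b_{i-1}+b_i)\,z_i'\\
&+x_i''y_i''\,(c_{i-1}+c_i)\Big].
\end{align*}
This is \eqref{eq:crit} with the logical values
\begin{align*}
\lambda_1&=(a_{i-1}+a_i,\ x_i',\ x_i'')_{i=1}^{\ell},\\
\lambda_2&=(y_i,\ b_{i-1}+b_i,\ y_i'')_{i=1}^{\ell},\\
\lambda_3&=(z_i,\ z_i',\ c_{i-1}+c_i)_{i=1}^{\ell}.
\end{align*}
Each of them ranges over all of $\F_2^{3\ell}$.

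The logical value of a block is zero exactly when its link bits vanish and its offsets are all equal. Hence $S_\alpha$ is spanned by the all-ones vector, and $S_\alpha^\perp$ is the even-weight code. This code is spanned by words of weight two, so $d_Z=2$. All words of $C_\alpha$ have even weight, so $d_X\geq2$.
\end{proof}

For general $k$, take $\ell=\lceil k/3\rceil$ and fix the surplus logical bits of each $\Q_\alpha$ to zero.

\subsection{Optimality}

Consider any hybrid-code system with $d\geq2$. Suppose that some $S_\alpha$ vanishes at coordinate $j$. The unit vector at $j$ then lies in $S_\alpha^\perp$, and hence in $C_\alpha^\perp$ because $d\geq2$. So $C_\alpha$ vanishes at $j$, and this coordinate does not contribute to $\tau$. Deleting all such coordinates preserves \eqref{eq:crit} and does not increase $n$. We may therefore assume that no $S_\alpha$ vanishes at any coordinate. Put
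\[
r_\alpha=\dim S_\alpha\geq1,\qquad r=r_1+r_2+r_3 .
\]

We work with generic stabilizers. A generic stabilizer and its coordinatewise square also underlie the bounds for a single triorthogonal code in~\cite{Li,Lin}. Here we take square roots in each block separately.

Choose a basis $g_{\alpha,1},\dots,g_{\alpha,r_\alpha}$ of $S_\alpha$ and independent indeterminates $t_{\alpha,h}$. Let $K$ be the field generated over $\F_2$ by all iterated square roots of these indeterminates. Extend $C_\alpha$, $S_\alpha$ and $\lambda_\alpha$ linearly to $K$, keeping the same names. By trilinearity, \eqref{eq:crit} still holds. The vector
\[
s_\alpha=\sum_h t_{\alpha,h}\,g_{\alpha,h}\in S_\alpha
\]
has no zero coordinate.

Let $\sigma_\alpha$ be the automorphism of $K$ that replaces each $t_{\alpha,h}$ by its square root and fixes the indeterminates of the other two blocks. It acts on $K^n$ coordinatewise. This action preserves the dimensions of subspaces, and it maps every subspace spanned by binary vectors onto itself. Square roots are additive in characteristic two, so
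\[
\sigma_\alpha s_\alpha=\sqrt{s_\alpha}\in S_\alpha,\qquad \sigma_\alpha s_\beta=s_\beta\quad(\beta\neq\alpha).
\]
Finally, define
\[
E_\alpha=s_\alpha^{-1}C_\alpha,\qquad W=E_1\cap E_2\cap E_3,
\]
and write $\mu_\alpha(w)=\lambda_\alpha(s_\alpha w)$ for $w\in E_\alpha$.

\begin{lemma}\label{lem:orth}
$n\geq 3k+r-\dim W$.
\end{lemma}
\begin{proof}
The symmetric form $\langle w,w'\rangle=\tau(s_1s_2s_3,w,w')$ on $K^n$ is nondegenerate. For $w\in E_1$ and $w'\in E_2$ it equals $\tau(s_1w,s_2w',s_3)$, which is zero because $\lambda_3(s_3)=0$. By symmetry, the three spaces $E_\alpha$ are pairwise orthogonal.

It follows that $E_1+E_2$ is orthogonal to $E_3+(E_1\cap E_2)$. The dimensions of these two spaces therefore add up to at most $n$. Their sum is $\sum_\alpha\dim E_\alpha-\dim W$, and $\dim E_\alpha=k+r_\alpha$.
\end{proof}

In Theorem~\ref{thm:chain}, $W$ is the space of vectors that are constant on each cell, and its dimension is $k/3+1$. The next two lemmas show that this is as large as possible for $r=3$, and bound $\dim W$ in general.

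\begin{lemma}\label{lem:frob}
Let $\alpha\neq\beta$, let $U\subseteq E_\alpha\cap E_\beta$ be a subspace, and let $A=\bigcup_{w\in U}\supp\mu_\beta(w)$. Then $\mu_\alpha(w)$ vanishes on $A$ for every $w\in U\cap\sigma_\alpha U$.
\end{lemma}
\begin{proof}
By symmetry take $\alpha=1$ and $\beta=2$. Fix $i\in A$, and choose a binary $z\in C_3$ such that $\lambda_3(z)$ is the $i$th unit vector. For $w,w'\in U$, \eqref{eq:crit} gives
\begin{equation}\label{eq:sym}
\mu_1(w)_i\,\mu_2(w')_i=\tau(s_1w,s_2w',z).
\end{equation}
The right side is symmetric in $w$ and $w'$.

Now let $w\in U\cap\sigma_1U$. Then $w\in\sigma_1E_1$, which means that $\sqrt{s_1}\,w\in C_1$. Since $z^2=z$ and $\sqrt{s_2}\in S_2$,
\[
\mu_1(w)_i\,\mu_2(w)_i=\tau\big(\sqrt{s_1}\,w,\sqrt{s_2},z\big)^2=0 .
\]
Choose $w'\in U$ with $\mu_2(w')_i\neq0$. The symmetry of \eqref{eq:sym} gives
\[
\mu_1(w)_i^2\,\mu_2(w')_i=\mu_1(w)_i\,\mu_1(w')_i\,\mu_2(w)_i=0 .
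\]
Hence $\mu_1(w)_i=0$.
\end{proof}

\begin{lemma}\label{lem:W}
$3\dim W\leq k+r$.
\end{lemma}
\begin{proof}
For $A\subseteq\{1,\dots,k\}$, put
\[
E_\alpha(A)=\{w\in E_\alpha:\ \supp\mu_\alpha(w)\subseteq A\}.
\]
This space has dimension $r_\alpha+|A|$. It is $s_\alpha^{-1}$ times a space spanned by binary vectors, so $\sigma_\beta$ maps it onto itself for $\beta\neq\alpha$.

For $\beta=2,3$, let $A_\beta=\bigcup_{w\in W}\supp\mu_\beta(w)$. Set
\[
A=A_2\cup A_3,\qquad Y=E_2(A_2)\cap E_3(A_3).
\]
Then $W\subseteq Y$, so the supports of $\mu_3$ on $Y$ have union exactly $A_3$.

We first bound $Y$. We have $Y+\sigma_2Y\subseteq E_3(A_3)$. Lemma~\ref{lem:frob} with $U=Y$ and $(\alpha,\beta)=(2,3)$ gives $Y\cap\sigma_2Y\subseteq E_2(A_2\setminus A_3)$. Adding the dimensions of the sum and the intersection yields
\begin{equation}\label{eq:Y}
2\dim Y\leq r_2+r_3+|A| .
\end{equation}

Next, $\sigma_1Y=Y$, so $W+\sigma_1W\subseteq Y$. Lemma~\ref{lem:frob} with $U=W$, $\alpha=1$ and $\beta=2,3$ shows that $W\cap\sigma_1W\subseteq E_1(\{1,\dots,k\}\setminus A)$. Therefore
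\[
2\dim W\leq\dim Y+r_1+k-|A| .
\]
Add the inequality $\dim W\leq\dim Y$ and apply \eqref{eq:Y}.
\end{proof}

\begin{theorem}\label{thm:bound}
Every hybrid-code system of distance at least two satisfies
\[
n\geq\frac{8k}{3}+2 .
\]
The supremum of the rates of such systems is $3/8$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:orth} and~\ref{lem:W} give $3n\geq8k+2r$, and $r\geq3$. The rates in Theorem~\ref{thm:chain} tend to $3/8$.
\end{proof}

The proof places no restriction on the stabilizers, and it applies to degenerate codes.

\section{Transversal Toffoli Gate at Large Distance}\label{sec:large}

We now consider a triorthogonal code with its mirrored code. The rate of this system is below $1/3$ whenever $d\geq2$~\cite{Li,Lin}. We show that a small loss in rate allows polynomial distance.

\subsection{Three-layer Construction}

The first step reduces the problem to a pair of classical codes. One layer of gates does the computation, and two further layers check it and each other. Checking one noisy layer with further noisy layers is also the idea of~\cite{HHPW}.

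\begin{lemma}\label{lem:layers}
Let $D,B\subseteq\F_2^N$ be linear codes of dimensions $k,b\geq1$. Suppose that $\tau(c,c',v)=0$ for all $c,c'\in D$ and $v\in B$, and that $B^\perp$ has minimum distance at least $d\geq2$. Then there is a triorthogonal code with $k$ logical qubits, distance at least $d$ and length
\[
n\leq 2N-k+2^{11}d^3b^6 .
\]
\end{lemma}
\begin{proof}
Let $I$ be an information set of $D$, and let $J$ be its complement. For $\xi=(c,u,v)$ in $M=D\oplus B\oplus B$, define
\[
\phi(\xi)=\big((c+u)_I,\ (c+u+v)_J,\ (c+v)_J\big),\quad \lambda(\xi)=c_I .
\]
The length of $\phi(\xi)$ is $2N-k$. The failure of \eqref{eq:crit} is measured by the symmetric trilinear form
\[
\Delta(\xi,\xi',\xi'')=\tau(\phi\xi,\phi\xi',\phi\xi'')+\tau(\lambda\xi,\lambda\xi',\lambda\xi'').
\]
It is a sum of \emph{cubes}, that is, of forms $f(\xi)f(\xi')f(\xi'')$ with $f$ linear.

We first show that few cubes suffice. Identify $D$ with its copy in $M$. For $c,c'\in D$ and $\xi''=(c'',u,v)$, the terms containing $c''$ or $v$ cancel in pairs, leaving
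\[
\Delta(c,c',\xi'')=\tau(c,c',u)=0 .
\]
So for $c\in D$, the form $\Delta(c,\cdot,\cdot)$ is determined by its values on unordered pairs of basis vectors of $B\oplus B$. Hence the subspace $R=\{c\in D:\Delta(c,\cdot,\cdot)=0\}$ has codimension at most $2b+b(2b+1)\leq5b^2$ in $M$.

Composing all three arguments with a projection of $M$ with kernel $R$ leaves $\Delta$ unchanged. Thus $\Delta$ is a sum of cubes on $M/R$. The trilinear forms on $M/R$ form a space of dimension at most $125b^6$. Choosing a basis among these cubes, we can write $\Delta$ as the sum of the cubes of $f_1,\dots,f_h$ with $h\leq125b^6$.

Let $(C_0,S_0,\lambda_0)$ be a triorthogonal code with one logical qubit, distance at least $d$ and length at most $15d^3$. Our code consists of the words
\[
(\phi(\xi),w_1,\dots,w_h),\qquad w_i\in C_0,\quad \lambda_0(w_i)=f_i(\xi),
\]
with logical value $\lambda(\xi)$. The appended blocks add $\Delta$ to $\tau$, so \eqref{eq:crit} holds. Their total length is at most $1875d^3b^6$.

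The stabilizers are the words with $c=0$. Let $(e_1,e_2,e_3,g_1,\dots,g_h)$ have weight less than $d$ and be orthogonal to all of them. Taking $\xi=0$ shows that $g_i\in S_0^\perp$, and so $g_i\in C_0^\perp$. Taking $\xi=(0,0,v)$ then shows that $(0,e_2+e_3)\in B^\perp$, so $e_2=e_3$. Taking $\xi=(0,u,0)$ shows that $(e_1,e_2)\in B^\perp$, so $e_1=e_2=e_3=0$. The error is therefore orthogonal to the whole code, and $d_Z\geq d$.
\end{proof}

\subsection{A Pair of Cyclic Codes}

We need $D$ to have rate close to $1/2$. In Reed--Muller type constructions such as~\cite{Wills}, monomials are selected by a threshold on their weighted degree. In $m$ variables the degree fluctuates by about $\sqrt m$, which is the source of the distance $2^{\Theta(\sqrt m)}$.

We use cyclic codes and a different statistic, one that changes little when a long run of consecutive bits is altered. It is built from the rule that selects the smallest word in each window, known as winnowing~\cite{SWA}.

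\begin{lemma}\label{lem:cyclic}
Let $m\geq2$ and $3\log_2m\leq L\leq m/20$ be integers, and let $N=2^m-1$. There are codes $D,B\subseteq\F_2^N$ such that $\tau(c,c',v)=0$ for all $c,c'\in D$ and $v\in B$, the minimum distance of $B^\perp$ exceeds $2^L$, and
\[
\dim B\leq m2^L,\qquad \dim D\geq2^m\Big(\tfrac12-5\sqrt{L/m}\Big).
\]
\end{lemma}
\begin{proof}
\emph{The statistic.} Write residues modulo $N$ as cyclic strings of $m$ bits. Doubling rotates the string and negation complements it. Let $w_j(u)$ be the $L$-bit word of $u$ that starts at position $j\in\mathbb Z_m$. Put each $L$-bit word in one class with its complement. Call $u$ \emph{regular} if its $m$ words lie in distinct classes. Regular strings are not constant, so they represent distinct nonzero residues.

For $j\neq j'$, the $L$ linear forms $u_{j+i}+u_{j'+i}$, $0\leq i<L$, are independent. Indeed, a dependency would give a nonempty subset of an interval of length $L\leq m/2$ that is invariant under a nontrivial rotation, which is impossible. A uniformly random string is therefore irregular with probability at most $\binom m2 2^{1-L}\leq1/m$.

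Fix a total order on the classes. Fix also signs $\chi(w)=\pm1$ that are opposite on complementary words. Let $p_j(u)$ be the first position among $j,\dots,j+L-1$ whose word has the smallest class, and define
\[
F(u)=\sum_{j\in\mathbb Z_m}\chi\big(w_{p_j(u)}(u)\big).
\]
The function $F$ is invariant under rotation and changes sign under complementation. Its $j$th term depends only on bits $j,\dots,j+2L-2$.

\emph{The codes.} Consider the sets of residues
\begin{align*}
\Gamma&=\{u\ \text{regular}:\ F(u)>4L\},\\
\Omega&=\{i2^j:\ 0\leq i<2^L,\ 0\leq j<m\}.
\end{align*}
Both are closed under doubling. Let $D$ consist of the words $\big(\sum_{u\in\Gamma}\gamma_ux^u\big)_{x\in\F_{2^m}^*}$, where $\gamma_u\in\F_{2^m}$ and $\gamma_{2u}=\gamma_u^2$. Define $B$ from $\Omega$ in the same way. These are binary cyclic codes of dimensions $|\Gamma|$ and $|\Omega|\leq m2^L$. The code $B^\perp$ has $2^L$ consecutive zeros, so its distance exceeds $2^L$ by the BCH bound~\cite{MS}.

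We claim that $u+u'+e\not\equiv0\pmod N$ for all $u,u'\in\Gamma$ and $e\in\Omega$. After a rotation we may assume that $e<2^L$. A regular string has no run of $L+1$ ones, so $u$ has a zero among bits $L,\dots,2L$. This zero stops the carry, and $u+e$ differs from $u$ only in bits $0,\dots,2L$. At most $4L$ terms of $F$ change, so
\[
F(u+e)\geq F(u)-8L>-4L .
\]
If $u+e\equiv-u'$, then $F(u+e)=-F(u')<-4L$, a contradiction. This proves the claim. Since $\sum_{x\neq0}x^i=0$ for $i\not\equiv0\pmod N$, we obtain $\tau(c,c',v)=0$.

\emph{The dimension.} Choose the order uniformly at random, and choose the signs independently and uniformly for the classes. Fix a regular $u$. Let $n_p$ be the number of $j$ with $p_j(u)=p$, and let $\nu$ be the number of nonzero $n_p$. Then $n_p\leq L$ and $\sum_pn_p=m$.

Given the order, $F(u)$ is a sum of independent terms $\pm n_p$. Its variance $V=\sum_pn_p^2$ is at least $m^2/\nu$. By the Berry--Esseen inequality~\cite{Shev}, the distribution function of $F(u)/\sqrt V$ differs from the standard normal one by at most $\sum_pn_p^3/V^{3/2}\leq L/\sqrt V$. Thus, given the order,
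\[
\Pr[F(u)>4L]\geq\frac12-\frac{4L}{\sqrt{2\pi V}}-\frac{L}{\sqrt V}\geq\frac12-\frac{3L\sqrt\nu}{m}.
\]

Since $L<m$, we have $\nu\geq2$, so $\nu$ is at most the number of $j$ with $p_j(u)\neq p_{j+1}(u)$. This event requires the smallest class among positions $j,\dots,j+L$ to lie at one of the two ends, which has probability $2/(L+1)$. Hence $\mathbb E\,\nu\leq2m/L$. Jensen's inequality now gives $\Pr[F(u)>4L]\geq\frac12-3\sqrt{2L/m}$.

Averaging over $u$, we find
\[
\frac{\mathbb E\,|\Gamma|}{2^m}\geq\frac12-3\sqrt{2L/m}-\frac1m\geq\frac12-5\sqrt{L/m}.
\]
Some choice of order and signs attains this bound.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $0<\epsilon<1/3$. For every sufficiently large $m$ there is a triorthogonal $[[n,k,d]]$ code with $2^{m-3}\leq n\leq2^{m+1}$ and
\[
\frac kn\geq\frac13-\epsilon,\qquad d\geq n^{\epsilon^2/26}.
\]
Together with its mirrored code it forms a hybrid-code system of the same rate and distance.
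\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cyclic} with $L=\lfloor\epsilon^2m/25\rfloor$, and then Lemma~\ref{lem:layers} with distance $2^L$. We obtain $k\geq2^m(1/2-\epsilon)\geq2^m/6$ and
\[
n\leq2^{m+1}-k+2^{11}m^62^{9L}.
\]
The last term is $o(2^m)$, so $2^{m-3}\leq n\leq2^{m+1}$ for large $m$. Moreover,
\[
\frac kn\geq\frac{1/2-\epsilon}{3/2+\epsilon+o(1)}\geq\frac13-\frac{8\epsilon}{9}-o(1).
\]
For large $m$ this exceeds $1/3-\epsilon$, and $2^L\geq n^{\epsilon^2/26}$. The last statement follows from Lemma~\ref{lem:crit}.
\end{proof}

The codes of~\cite{Wills} are explicit and implement $\mathbf T$ without correction. Ours are obtained by averaging, and may need a Clifford correction for $\mathbf T$. They need no correction for the Toffoli gate.

\section{Toffoli-state Distillation}\label{sec:dist}

The Toffoli state is the result of applying a Toffoli gate to $\ket{+}\ket{+}\ket{0}$. As is usual, we assume that Clifford gates and Pauli measurements are perfect. The inputs are $n$ independent Toffoli states, each of infidelity at most $p$. Any hybrid-code system can be used in the protocol of~\cite{PR,Jiao}:
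\begin{itemize}
\item Twirl each input with the group generated by its three Clifford stabilizers. The input becomes an ideal state that, with probability at most $p$, suffers some pattern of phase flips on the controls and a bit flip on the target.
\item Prepare $\ket{+}_L^{\otimes k}\ket{+}_L^{\otimes k}\ket{0}_L^{\otimes k}$ in $\Q_1\otimes\Q_2\otimes\Q_3^*$.
\item Apply the $n$ physical Toffoli gates by gate teleportation, consuming one input per gate.
\item Measure the $X$ stabilizers of the control blocks and the $Z$ stabilizers of the target block. Reject if any syndrome is nontrivial, and decode otherwise.
\end{itemize}

\begin{proposition}\label{prop:dist}
With a system of distance $d$, the protocol accepts with probability at least $(1-p)^n$. Given acceptance, the joint infidelity of the $k$ outputs is at most
\[
\binom nd\frac{p^d}{(1-p)^n}.
\]
\end{proposition}
\begin{proof}
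If no input is faulty, the protocol accepts and the output is ideal. Teleportation moves the error of the $j$th input to the $j$th triple of qubits. Fewer than $d$ faulty inputs thus cause an error of weight less than $d$ in each block, however the errors within a triple are correlated. Such an error is either detected or acts trivially. At least $d$ inputs are faulty with probability at most $\binom ndp^d$.
\end{proof}

As $p\to0$, Theorem~\ref{thm:chain} gives error $O(p^2)$ at a cost of $8/3+4/k$ inputs per output. A system with $d=1$ has an undetected single fault that changes the output. By Theorem~\ref{thm:bound}, every protocol of this form with quadratic suppression therefore costs at least $8/3+2/k$.

For a small target error $\delta$, use Theorem~\ref{thm:poly} with $n=\Theta\big(\log^{26/\epsilon^2}(1/\delta)\big)$, so that $d\geq\log_2(2/\delta)$. If $p\leq\epsilon/n$, Proposition~\ref{prop:dist} bounds the output error by $2\epsilon^d\leq\delta$. The expected cost is at most $\big[(1/3-\epsilon)(1-\epsilon)\big]^{-1}$ inputs per output. Inputs of inverse polylogarithmic error thus suffice for one round whose cost is arbitrarily close to three.

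\section{Resource Comparison}\label{sec:cmp}

Table~\ref{tab:cmp} lists the number of inputs at distance two. Toffoli and CCZ states differ by a Hadamard gate, so protocols for the two can be compared directly. The entries are evaluated from the formulas shown. The first row is also the best possible for a triorthogonal code~\cite{Li}.

\begin{table}[t]
\centering
\caption{Noisy inputs for $k$ outputs at distance two}
\label{tab:cmp}
\begin{tabular}{l|c|cccc}
\hline
 & $n$ & $k=6$ & $12$ & $30$ & $60$\\
\hline
Jiao et al.~\cite{Jiao} & $3k+8$ & 26 & 44 & 98 & 188\\
Gong et al.~\cite{Gong} & $3k+2$ & 20 & 38 & 92 & 182\\
Theorem~\ref{thm:chain} & $8k/3+4$ & 20 & 36 & 84 & 164\\
\hline
Bound (Theorem~\ref{thm:bound}) & $8k/3+2$ & 18 & 34 & 82 & 162\\
\hline
\end{tabular}
\end{table}

The chain uses fewer inputs than both earlier families for every multiple of three with $k\geq9$, and the saving tends to one ninth. The comparison concerns input counts at equal order of suppression. The constant in front of $p^2$ is a separate matter. An output in the middle of the chain can fail with probability of order $k^2p^2$, whereas each output of the $[[3k+8,k,2]]$ code fails with probability of order $kp^2$~\cite{BH}. The better choice at a given noise level depends on both quantities.

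\section{Conclusion}

We determined the optimal rate of an error-detecting transversal Toffoli gate across three CSS codes. It is $3/8$, and an explicit chain of eight-qubit cells comes within two qubits per block of the bound. Distinct codes are therefore strictly more efficient than any triorthogonal code with its mirrored code. We also showed that the latter system has polynomial distance at every rate below its limit of $1/3$.

For each $d\geq3$, the optimal rate of a hybrid-code system lies between $1/3$ and $3/8$, and we have not determined it. We also do not know whether linear distance is possible at rates close to $1/3$. Finally, Theorem~\ref{thm:bound} assumes three separate code blocks. It does not cover protocols that place all three qubits of a gate in one block, as those of~\cite{Gong} do.

\end{document}
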